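\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Algebraic continued fractions]{On the complexity of algebraic continued fractions over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. We construct a Laurent series of degree four over $\F_p(t)$ whose partial quotients are linear polynomials and form a sequence of positive entropy. Hence the partial quotients of a badly approximable algebraic series need not be morphic, which answers the morphic form of a question of Mend\`es France. For $p=2$ we also give explicit algebraic series whose continued fractions contain every possible block.
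\end{abstract}
\maketitle

\section{Statement of the main theorem}

Let $p$ be a prime and set $A=\F_p[t]$, $K=\F_p(t)$ and $K_\infty=\F_p((1/t))$, with the absolute value given by $|t|=p$. Every irrational $\alpha\in K_\infty$ has a unique expansion $\alpha=[a_0;a_1,a_2,\dots]$ with $a_i\in A$ and $\deg a_i\geq1$ for $i\geq1$. A \emph{block} of $\alpha$ is a word $a_ia_{i+1}\cdots a_j$ with $1\leq i\leq j$, and $N_\alpha(n)$ denotes the number of distinct blocks of length $n$. A sequence over a finite alphabet is \emph{morphic} if it is the letter-by-letter image of a sequence obtained by iterating a substitution. It is \emph{automatic} if the substitution can be taken of constant length.

By Christol's theorem, the coefficients of an algebraic series form an automatic sequence \cite{AS}, \S12.2. Nonquadratic algebraic series with bounded partial quotients were found by Baum and Sweet \cite{BS76} and by Mills and Robbins \cite{MR}, and Mend\`es France asked whether the partial quotients of such a series are automatic as well. They are in many examples \cite{Al,LY,BH}. However, Mkaouar \cite{Mk} showed that the partial quotients of the Baum--Sweet cubic are morphic but not automatic. This leaves the question whether they are always morphic, which to our knowledge has remained open. A morphic sequence has $O(n^2)$ blocks of length $n$; see \cite{ELR} and \cite{AS}, \S10.4. We prove the following.

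\begin{maintheorem}
For every prime $p$ there exist a series $\alpha\in K_\infty$, algebraic of degree $4$ over $K$, and a real number $\vartheta>1$ such that $\deg a_i=1$ for all $i\geq1$ and
$$
N_\alpha(n)\geq\vartheta^{\,n}\qquad\text{for all }n\geq1.
$$
In particular, the sequence $(a_i)_{i\geq1}$ takes finitely many values and is not morphic.
\end{maintheorem}

The expansion of $\alpha$ does not change when the constant field is enlarged, so the answer is negative over every finite field. For $p=2$ one can take $\vartheta=2$, the largest possible value. Indeed, let $y=\sum_{i\geq0}t^{-4^i}$. We show that the quartic series
\begin{equation}\label{example}
\frac{t\,\big(y^2+(t^3+t^2+1)\,y+t^4+t^2\big)}{t^6+t^4+t^3+t^2+1}
\end{equation}
has partial quotients $a_i\in\{t,t+1\}$ for $i\geq1$, and that \emph{every} finite word in these two letters is one of its blocks.

Section 2 contains the proof of the theorem. In Section 3 we treat \eqref{example}, a second explicit series, and a consequence for Hankel determinants.

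\section{Proof of the main theorem}

For the basic facts on continued fractions, see \cite{Sc}. If $z\in K_\infty$ is irrational, we write $P_i/Q_i$ for its convergents and set
$$
M_i=\begin{pmatrix}P_i&P_{i-1}\\Q_i&Q_{i-1}\end{pmatrix}\in\Gamma:=\GL_2(A).
$$
Then $M_i^{-1}z$ is the $(i+1)$-st complete quotient, $|z-P_i/Q_i|=|Q_iQ_{i+1}|^{-1}$, and every fraction $P/Q$ with $|z-P/Q|<|Q|^{-2}$ is a convergent. We put $|\infty|=+\infty$, and $\|\cdot\|$ denotes the maximum norm of a matrix or a polynomial. The chordal distance $d$ on $\PP^1(K_\infty)$ satisfies $d(z,z')\leq|z-z'|$ and
\begin{equation}\label{chordal}
d(Hz,Hz')\geq|\det H|\,\|H\|^{-2}\,d(z,z')\qquad(H\in\GL_2(K_\infty)).
\end{equation}

For the moment, let $\alpha\in K_\infty$ be any irrational series. In the space of ordered pairs of distinct points of $\PP^1(K_\infty)$, let $Z$ be the closure of the set of all pairs $(g\alpha,g\infty)$ and $(g\infty,g\alpha)$ with $g\in\Gamma$. It is symmetric and $\Gamma$-stable. Let $W$ be the set of irrational $z$ with $|z|>1$ such that $(z,z')\in Z$ for some $z'$ with $|z'|<1$.

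\begin{lemma}\label{blocks}
Let $z\in W$ and $n\geq0$. For some $c\in\F_p^*$, the first $n+1$ partial quotients of $cz$, read forwards or backwards, form a block of $\alpha$. Consequently, a subset of the closure of $W$ whose points are at mutual distance $>p^{-2n}$ has at most $2(p-1)N_\alpha(n+1)$ elements.
\end{lemma}

\begin{proof}
Suppose that $g\in\Gamma$ and $|g\alpha|>1>|g\infty|$, and write $g^{-1}=\left(\begin{smallmatrix}P&P'\\Q&Q'\end{smallmatrix}\right)$. Since $g\infty=-Q'/Q$, we have $|Q'|<|Q|$, whence $|\alpha-P/Q|=|Q|^{-2}|g\alpha|^{-1}$. Thus $P/Q$ is a convergent $P_j/Q_j$ of $\alpha$, and $M_j^{-1}g^{-1}$ is upper triangular. The inequality $|Q'|<|Q_j|$ forces it to be diagonal. Therefore, for some $c\in\F_p^*$,
$$
g\alpha=c\,[a_{j+1};a_{j+2},\dots],\qquad g\infty=-c\,Q_{j-1}/Q_j .
$$
If instead $|g\infty|>1>|g\alpha|$, we compose $g$ with $x\mapsto1/x$ and find that $g\infty$ is a constant multiple of some $Q_j/Q_{j-1}=[a_j;\dots,a_1]$.

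The conditions $|z|>1>|z'|$ are open, so $z$ is a limit of points of these two kinds. The first $n+1$ partial quotients are constant near an irrational point, and the first assertion follows. The second holds because two series with the same first $n+1$ partial quotients are at distance at most $p^{-2n}$.
\end{proof}

\begin{lemma}\label{reduce}
Let $z$ be irrational, let $\epsilon>0$, and let $i\geq1$ be such that the $i$-th convergent of $z$ has $|Q_i|>1/\epsilon$. Then $|M_i^{-1}z|>1>|M_i^{-1}z'|$ for every $z'\in\PP^1(K_\infty)$ with $|z'-z|\geq\epsilon$.
\end{lemma}

\begin{proof}
The first inequality is clear. Both $P_{i-1}/Q_{i-1}$ and $P_i/Q_i$ are at distance less than $\epsilon$ from $z$. Hence $M_i^{-1}z'=-(Q_{i-1}z'-P_{i-1})/(Q_iz'-P_i)$ has absolute value $|Q_{i-1}/Q_i|<1$.
\end{proof}

Now suppose that $\alpha=H_0\xi$, where $H_0\in\GL_2(K)$ is upper triangular. A \emph{folding sequence} for $\xi$ is a sequence of matrices
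$$
\iota_n=\begin{pmatrix}v_n&-x_n\\u_n&-v_n\end{pmatrix}\in M_2(A)
$$
such that $\Delta_n=v_n^2-u_nx_n$ is nonzero and takes finitely many values, $|u_n|\to\infty$, and $|\xi-v_n/u_n|\leq C|u_n|^{-2}$ for a constant $C$. Note that $\iota_n^2=\Delta_n$. The name comes from the classical folding lemma \cite{PS}, which corresponds to the case where $\Delta_n$ is a unit. We fix such a sequence and set
$$
E=\{\eta\in\PP^1(K_\infty):|\eta-\xi|\geq1/C\},
$$
a compact set which does not contain $\xi$.

Call $H\in\GL_2(K)$ \emph{admissible} if $(H\xi,H\eta)\in Z$ for some $\eta\in E$. This depends only on the homothety class of the $A$-lattice $H^{-1}A^2\subset K^2$, so we may speak of admissible lattices. Taking $\eta=\infty$, we see that $H_0$ is admissible.

Let $\widehat A=\prod_wA_w$ be the product of the completions of $A$ at its primes. The group $\GL_2(\widehat A\otimes_AK)$ acts on lattices through their completions. Let $\Pi$ be the subgroup generated by $K^*$ and the limit points of $(\iota_n)$ in the compact ring $M_2(\widehat A)$.

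\begin{lemma}\label{fold}
The set of admissible lattices is stable under $\Pi$.
\end{lemma}

\begin{proof}
Let $\iota$ be a limit point. Passing to a subsequence, we may assume that $\iota_n\to\iota$ and that $\Delta_n=\Delta$ is constant. As $\iota^{-1}=\Delta^{-1}\iota$, it suffices to show that $\iota\Lambda$ is admissible whenever $\Lambda=H^{-1}A^2$ is. The matrices $\iota^{-1}\iota_n=1+\Delta^{-1}\iota(\iota_n-\iota)$ tend to $1$ in $\GL_2(\widehat A)$, so $\iota_n\Lambda=\iota\Lambda$ for large $n$. Writing $\iota\Lambda=H_1^{-1}A^2$, we obtain $H_1\iota_nH^{-1}\in\Gamma$. Thus, if $(H\xi,H\eta)\in Z$ with $\eta\in E$, then
$$
(H_1\iota_n\eta,\,H_1\iota_n\xi)\in Z
$$
for large $n$. Now, with $m_n=v_n/u_n$,
\begin{equation}\label{inv}
\iota_nz=m_n+\frac{\Delta_n}{u_n^2(z-m_n)}.
\end{equation}
Since $m_n\to\xi$, this gives $\iota_n\eta\to\xi$. It also gives $|\iota_n\xi-m_n|\geq1/C$, so that $\iota_n\xi\in E$ for large $n$. If $\eta_1\in E$ is a limit point of $(\iota_n\xi)$, then $(H_1\xi,H_1\eta_1)\in Z$.
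\end{proof}

We next need a supply of series with linear partial quotients. For odd $p$, let $z\mapsto\bar z$ be the isometric automorphism of $K_\infty$ given by $t\mapsto-t$. Choose $c\in\F_p$ such that $c^2+1$ is not a square. This is possible because the set of squares is not stable under addition of $1$. Set $D=c^2+1-t^2$. For $p=2$, consider the additive map $\mathcal B(z)=((t^2+t)z)'+z^2$, where $z'=dz/dt$. The case $p=2$ of the next lemma is due to Baum and Sweet \cite{BS77}. The odd case adapts the use of anisotropic Hermitian forms in \cite{Hi}.

\begin{lemma}\label{linear}
Let $z\in K_\infty$. Assume that $z\bar z=D$ if $p$ is odd, and that $\mathcal B(z)=1$ if $p=2$. Then $|z-P/Q|\geq p^{-1}|Q|^{-2}$ for all $P/Q\in K$. Thus $z$ is irrational, and its partial quotients of positive index have degree $1$.
\end{lemma}

\begin{proof}
We may assume that $P$ and $Q$ are coprime and that $\epsilon=z-P/Q$ has $|\epsilon|<1$. If $p$ is odd, then $|z|=p$, whence $|P\bar P-DQ\bar Q|\leq p|\epsilon||Q|^2$. The polynomial $P\bar P-DQ\bar Q$ is nonzero, since the prime $D=\bar D$ divides every nonzero $R\bar R$ to an even power. If $p=2$, then
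$$
Q^2\mathcal B(\epsilon)=((t^2+t)PQ)'+P^2+Q^2 .
$$
This polynomial takes the value $1$ at $t=0$, and $|\mathcal B(\epsilon)|\leq2|\epsilon|$. In both cases $p|\epsilon||Q|^2\geq1$.
\end{proof}

Our folding sequences come from quartic series for which Liouville's inequality is sharp, as in the examples of Mahler \cite{Ma} and Osgood \cite{Os}. If $p=2$, set
$$
y=\sum_{i\geq0}t^{-4^i},\quad F=X^4+X+\frac1t,\quad s_n=\sum_{i=0}^nt^{-4^i},\quad V_n=t^{4^n}.
$$
If $p$ is odd, set
$$
F=X^4-\frac{t-1}{t+1},\quad s_n=\Big(\frac{t+1}{t-1}\Big)^{(p^{2n}-1)/4},\quad V_n=(t-1)^{(p^{2n}-1)/4},
$$
and let $y$ be the root of $F$ with $|y-1|<1$, so that $s_n=y^{1-p^{2n}}$. In both cases $F$ is the minimal polynomial of $y$, by Eisenstein's criterion. Moreover
\begin{equation}\label{thue}
V_ns_n\in A,\qquad|y-s_n|\leq|V_n|^{-4},\qquad F(s_n)=e\,V_n^{-4},
\end{equation}
where $e=1$ if $p=2$ and $e=2/(t+1)$ if $p$ is odd.

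Fix an irreducible cubic $\pi\in A$. Let $\mathcal O$ be the localization of $A$ at $\pi$ and set $B=\mathcal O[y]$, a free $\mathcal O$-module with basis $1,y,y^2,y^3$.

\begin{lemma}\label{choice}
There exists $\alpha\in B$ with $\alpha\equiv y\pmod{\pi B}$ which satisfies the hypothesis of Lemma \ref{linear}.
\end{lemma}

\begin{proof}
Let $p$ be odd. We have $\bar y=y^{-1}\in B$. The element $\mu=c+(t+1)y^2$ satisfies $\bar\mu=c-(t+1)y^2$ and $\mu\bar\mu=D$, so it is a unit of $B$. Further, $\bar\pi$ is prime to $\pi$, for otherwise $\pi$ would be an odd polynomial. Set $\gamma=\bar\pi y+\pi\bar\mu$. Modulo $\pi B$ we have $\gamma\equiv\bar\pi y$ and $\bar\gamma\equiv\bar\pi\mu$. Thus $\bar\gamma$ is a unit, and $\alpha=\mu\gamma/\bar\gamma$ has the required properties.

Let $p=2$. Then $y'=t^{-2}$, so $B$ is stable under differentiation and $\mathcal B(y^2+y)=1$. Also $\mathcal B((t^2+t)\gamma'/\gamma)=0$ for every $\gamma\neq0$, because $\gamma''=0$. We may therefore take
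$$
\gamma=1+\frac{\pi y^2}{(t^2+t)\pi'},\qquad\alpha=y^2+y+(t^2+t)\frac{\gamma'}{\gamma},
$$
since the last term is congruent to $y^2$ modulo $\pi B$.
\end{proof}

For the rest of this Section, $\alpha$ is as in Lemma \ref{choice}, and we take $\xi=\alpha$ and $H_0=1$. The elements $1,\alpha,\alpha^2,\alpha^3$ form a basis of $B$, so $\alpha$ has degree $4$.

\begin{lemma}\label{sequence}
The series $\alpha$ has a folding sequence for which $\Delta_n=\Delta$ is constant and $\iota_n$ is congruent modulo $\pi$ to a nonzero multiple of $\left(\begin{smallmatrix}s_n&-s_n^2\\1&-s_n\end{smallmatrix}\right)$.
\end{lemma}

\begin{proof}
Let $\lambda\colon B\to\mathcal O$ be the coefficient of $y^3$. The map $B\to\mathcal O^4$, $\theta\mapsto(\lambda(\theta\alpha^i))_{0\leq i\leq3}$, is bijective, because its matrix is congruent to the invertible matrix $(\lambda(y^{i+j}))$. Let $\theta$ be the preimage of $(0,0,0,1)$. Then $\theta\equiv1\pmod{\pi B}$. Hence, for $i=0,1,2$, we have $\theta\alpha^i=f_i(y)$, where $f_i\in\mathcal O[X]$ has degree at most $2$ and $f_i\equiv X^i\pmod\pi$. The polynomial $f_1^2-f_0f_2$ has degree at most $4$ and vanishes at $y$, so
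$$
f_1^2-f_0f_2=\delta F\qquad\text{for some }\delta\in K.
$$
The rational function $\phi=f_1/f_0$ is regular at $y$, and \eqref{thue} gives $|\alpha-\phi(s_n)|=O(|V_n|^{-4})$. If $\delta=0$, then $\phi^2=f_2/f_0$ has degree at most $2$, so $\phi$ has degree at most $1$. The denominator of $\phi(s_n)$ is then $O(|V_n|)$, which contradicts Lemma \ref{linear}. Thus $\delta\neq0$.

Let $b\in A$ be a common denominator of the $f_i$ which is prime to $\pi$, and set
$$
(u_n,v_n,x_n)=bV_n^2\,\big(f_0(s_n),f_1(s_n),f_2(s_n)\big)\in A^3.
$$
By \eqref{thue}, $v_n^2-u_nx_n=b^2\delta e$. For large $n$, $|u_n|=|b\theta||V_n|^2$ and $v_n/u_n=\phi(s_n)$. This is the required sequence.
\end{proof}

We can now prove the theorem. The class of $t$ generates the cubic extension $A/\pi$ of $\F_p$. The last identity in \eqref{thue} therefore shows that $s_n\not\equiv s_m\pmod\pi$ whenever $n\not\equiv m\pmod3$. For $i=0,1,2$, choose a limit point $\jmath_i$ of $(\iota_{3n+i})_n$. By Lemma \ref{sequence}, each $\jmath_i$ reduces modulo $\pi$ to a nonzero matrix whose kernel equals its image, and these three lines are distinct. Hence a nonempty product of the $\jmath_i$ with no two consecutive factors equal is nonzero and singular modulo $\pi$. Such a product does not fix the homothety class of $A^2$. Since each $\jmath_i^2$ is a scalar, the products of this kind with $k$ factors carry $A^2$ to at least $2^k$ pairwise nonhomothetic lattices. These are sublattices of $A^2$ of determinant $\Delta^k$, and they are admissible by Lemma \ref{fold}.

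Let $\Lambda$ be one of them. In what follows, implied constants are independent of $k\geq1$ and of $\Lambda$. We use Liouville's inequality $|f(\alpha)|\gg\|f\|^{-3}$, valid for nonzero $f\in A[X]$ of degree at most $2$. The adjugate of a Hermite basis of $\Lambda$ is a matrix $H\in M_2(A)$ such that $\|H\|\leq|\Delta|^k$ and $H^{-1}A^2$ is homothetic to $\Lambda$. Let $z=H\alpha$ and choose $\eta\in E$ with $(z,H\eta)\in Z$. By \eqref{chordal}, $|z-H\eta|\geq\epsilon$ for some $\epsilon=p^{-O(k)}\leq1$. By Liouville's inequality, $|z|\leq p^{O(k)}$.

Let $P_i/Q_i$ be the first convergent of $z$ with $|Q_i|>1/\epsilon$. Then $|P_{i-1}|$ and $|Q_{i-1}|$ are at most $p^{O(k)}$, and Liouville's inequality gives
$$
|Q_i|^{-1}=|Q_{i-1}z-P_{i-1}|\geq p^{-O(k)}.
$$
Thus $H_\Lambda=M_i^{-1}H\in M_2(A)$ has $\|H_\Lambda\|\leq p^{O(k)}$, and $H_\Lambda\alpha\in W$ by Lemma \ref{reduce}.

If $\Lambda$ and $\Lambda_1$ are not homothetic, then $H_\Lambda$ and $H_{\Lambda_1}$ are not proportional. The numerator of $H_\Lambda X-H_{\Lambda_1}X$ is then a nonzero polynomial of degree at most $2$. So there is an integer $r\geq1$, independent of $k$, such that $|H_\Lambda\alpha-H_{\Lambda_1}\alpha|>p^{-2rk}$. Lemma \ref{blocks} now yields
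$$
2(p-1)N_\alpha(rk+1)\geq2^k\qquad(k\geq1).
$$
Since $N_\alpha$ is submultiplicative, $N_\alpha(n)^{1/n}$ converges to its infimum. The theorem follows, with $\vartheta=2^{1/r}$.\qed

\section{Applications}

In this Section $p=2$. We apply Lemma \ref{fold} to series for which the orbits of $\Pi$ are much larger. Let $(e_k)_{k\geq0}$ be a periodic sequence of nonzero elements of $A$. With a change of notation, set
$$
\xi=\sum_{k\geq0}e_kt^{-2^k},\qquad s_n=\sum_{k=0}^ne_kt^{-2^k}=\frac{U_n}{V_n},\qquad V_n=t^{2^n}.
$$
The series $\xi$ is irrational, since it has arbitrarily long gaps. It is algebraic: if $\ell$ is a period, then $\xi$ is a polynomial over $A$ in $\sum_kt^{-2^{k\ell}}$, a root of $X^{2^\ell}+X+1/t$. The matrices
\begin{equation}\label{lac}
\iota_n=\begin{pmatrix}U_nV_n+e_{n+1}&U_n^2\\V_n^2&U_nV_n+e_{n+1}\end{pmatrix}
\end{equation}
form a folding sequence for $\xi$, with $\Delta_n=e_{n+1}^2$ and $m_n=s_{n+1}$.

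For a prime $w$ of $A$, let $\mathcal T_w$ be the tree of $\PGL_2(K_w)$ and let $o_w$ be the vertex given by $A_w^2$; see \cite{Se}, \S II.1. Since $A$ is principal, a homothety class of lattices is the same as a choice of one vertex in each $\mathcal T_w$, equal to $o_w$ for almost all $w$. For the use of these trees in the study of quadratic continued fractions, see \cite{AkS}.

\begin{proposition}\label{all}
Every finite word in the nonconstant polynomials of $\F_2[t]$ is a block of the algebraic series
$$
\sum_{k\geq0}t^{-2^k}+\sum_{k\geq0}t^{1-8^k}.
$$
\end{proposition}

\begin{proof}
Let $\pi=t+1$. The series is $\alpha=\xi$, where $e_k=\pi$ if $3\mid k$ and $e_k=1$ otherwise. For $n\geq1$ we have $V_n\equiv1$ and $U_n\equiv e_0+\dots+e_n$ modulo $\pi^2$. So, for $n\equiv2,3,4,5\pmod 6$ respectively, $\iota_n$ is congruent modulo $\pi^2$ to
$$
\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
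\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\begin{pmatrix}\pi&0\\1&\pi\end{pmatrix}.
$$
Choose a limit point in each of these four classes. The vertices at distance $2$ from $o_\pi$ are the six points of $\PP^1(A/\pi^2)$. The first and last limit points have determinant $\pi^2$ and send $o_\pi$ to $(0:1)$ and $(\pi:1)$. The other two fix $o_\pi$ and generate $\SL_2(\F_2)$ modulo $\pi^2$. The orbits of $(0:1)$ and $(\pi:1)$ under this group are disjoint and have three points each.

Thus $\Pi o_\pi$ contains every vertex at distance $2$ from $o_\pi$, and by induction every vertex at even distance. Since $\Pi$ fixes $o_w$ for $w\neq\pi$, Lemma \ref{fold} shows that every $g\in\SL_2(A[1/\pi])$ is admissible. This group is dense in $\SL_2(K_\infty)$, because $A[1/\pi]$ is dense in $K_\infty$.

Given a word, let $z$ be an irrational series whose expansion begins with this word followed by its reversal. Choose $g_1\in\SL_2(K_\infty)$ with $g_1\xi=z$ and $g_1\infty=0$. Precomposing $g_1$ with $x\mapsto\xi+t^{2m}(x-\xi)$ for large $m$, we obtain $g_0\in\SL_2(K_\infty)$ with $g_0\xi=z$ and $g_0E\subset\{|x|<1\}$. If $g\in\SL_2(A[1/\pi])$ is close enough to $g_0$, then $g\xi$ lies in $W$ and begins with the same palindrome as $z$. By Lemma \ref{blocks}, this palindrome is a block of $\alpha$.
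\end{proof}

\begin{proposition}\label{binary}
Let $\alpha$ be the series \eqref{example}. Then $\alpha$ has degree $4$, $a_i\in\{t,t+1\}$ for all $i\geq1$, and $N_\alpha(n)=2^n$ for all $n$.
\end{proposition}

\begin{proof}
Let $\pi=t^3+t^2+1$, and take $e_k=\pi$ for $k$ even and $e_k=1$ for $k$ odd. Then $\xi=\pi y+y^2$, which has the four distinct conjugates $\xi+\pi c+c^2$ with $c\in\F_4$. Set $h=\pi^2+\pi+1$, so that
$$
\alpha=t(\xi+t^4+t^2)/h=H_0\xi,\qquad H_0=\begin{pmatrix}t&t^5+t^3\\0&h\end{pmatrix}.
$$
Let $f=(t+1)h=t^7+t^6+t^5+t^2+t+1$ and $\mathcal R(z)=(fz)'+z^2$. We have $f'=\pi^2$ and $f\pi=t^{10}+t^6+t+1$, so $(fe_k)'=e_{k-1}^2$ for $k\geq1$. Telescoping gives
\begin{equation}\label{ric}
\mathcal R(\xi)=(f\pi/t)'=t^8+t^4+t^{-2},\qquad\mathcal R(\xi+s_{n+1})=e_{n+1}^2V_n^{-4}.
\end{equation}
Since $\mathcal R(t^4+t^2)=t^{10}+t^8+t^6+t^2$, we get $\mathcal R(h\alpha/t)=(h/t)^2$. This says that $\mathcal B(\alpha)=1$, and Lemma \ref{linear} shows that $a_i\in\{t,t+1\}$.

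Let $L=\F_2(t^2)$, and denote the primes of $L$ by the same symbols as those of $K$. Let $S$ be the set of solutions of $\mathcal R(z)=\mathcal R(\xi)$ in $K_\infty$. Writing $z=z_0+tz_1$ with $z_0,z_1\in L_\infty$, we identify $S$ with the set of $L_\infty$-points of the projective conic $\mathcal Q$ over $L$ with affine equation
$$
z_0^2+t^2z_1^2+f'z_0+(ft)'z_1=\mathcal R(\xi).
$$
Over $K$ this equation reads $fz_1=z^2+f'z+\mathcal R(\xi)$. Thus $\mathcal Q$ is smooth and $z$ defines an isomorphism $\mathcal Q_K\simeq\PP^1_K$. As $\pi\nmid tf$, both statements also hold over the local rings at $\pi$. Since $\xi\in S$, the set $S$ is a M\"obius image of $\PP^1(L_\infty)$. Let $G$ be the automorphism group of $\mathcal Q$, so that $G(L)\subset G(K)=\PGL_2(K)$.

Each $\iota_n$ belongs to $G(L)$. Indeed, let $\kappa=e_{n+1}^2V_n^{-4}$. By \eqref{ric}, $s_{n+1}+x\in S$ if and only if $fx'+f'x+x^2+\kappa=0$. As $\kappa'=0$, this equation is preserved by $x\mapsto\kappa/x$. By \eqref{inv}, $\iota_n$ therefore preserves $S$. An automorphism of a conic is determined by the images of three points, so $\iota_n\in G(L_\infty)\cap G(K)$. This group is $G(L)$, because $L_\infty\cap K=L$.

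At $\pi$ the conic has good reduction, so its model is a projective line over the completed local ring. Hence $G(L_\pi)$ is conjugate to $\PGL_2(L_\pi)$ under $\PGL_2(A_\pi)$. The orbit $G(L_\pi)o_\pi$ is thus the vertex set of a tree $\mathcal T$, in which two vertices are adjacent when they are at distance $2$ in $\mathcal T_\pi$. The neighbours of $o_\pi$ in $\mathcal T$ correspond to the nine points of $\PP^1(A/\pi)$. The group $\Pi$ acts on $\mathcal T$, since $G(L_\pi)$ is closed.

We claim that this action is transitive on vertices. A limit point of $(\iota_{2n+1})$ has determinant $\pi^2$ and is nonzero modulo $\pi$, so it sends $o_\pi$ to a neighbour. If $6\mid n$, then $\iota_n$ and $\iota_{n+2}$ lie in $\SL_2(A)$, and \eqref{lac} gives
$$
\operatorname{tr}(\iota_n\iota_{n+2})=(U_nV_{n+2}+V_nU_{n+2})^2\equiv V_n^6\equiv t^{-1}\pmod\pi.
$$
The polynomial $X^2+t^{-1}X+1$ is irreducible over $A/\pi=\F_8$, since $t$ has absolute trace $1$. Its roots have order $9$, since $t^{-1}\neq1$. Passing to limit points, we obtain an element of $\Pi$ which fixes $o_\pi$ and permutes its nine neighbours cyclically. The claim follows.

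Let $\widetilde G$ be the simply connected cover of $G$. As $\widetilde G(L_\pi)$ is not compact, strong approximation \cite{Pr}, Theorem A, shows that $\widetilde G(L)$ is dense in the group of adelic points away from $\pi$. Hence the group $\Theta$ of those $g\in\widetilde G(L)$ which fix $o_w$ for all finite $w\neq\pi$ is dense in $\widetilde G(L_\infty)\simeq\SL_2(L_\infty)$.

Let $\Lambda_0=H_0^{-1}A^2$. Given $g\in\Theta$, choose $\sigma\in\Pi$ with $\sigma o_\pi=g^{-1}o_\pi$. Then $g\sigma$ fixes every $o_w$, so the class of $g\sigma\Lambda_0$ lies in a finite set independent of $g$. Since $\sigma\Lambda_0$ is admissible, there is a finite set $\mathcal H\subset\GL_2(K)$ such that $\Theta$ is the union of the sets
$$
\Theta_H=\{g\in\Theta:Hg\text{ is admissible}\},\qquad H\in\mathcal H.
$$
One of these sets is dense in a neighbourhood of one of its points $g_0$. By Lemma \ref{reduce}, there is $\gamma\in\Gamma$ with $|\gamma Hg_0\xi|>1$ and $\gamma Hg_0E\subset\{|x|<1\}$. Then $\gamma Hg\xi\in W$ for all $g\in\Theta_H$ near $g_0$. The orbit map $\widetilde G(L_\infty)\to S$ is open, so the closure of $W$ contains a M\"obius image of a ball in $L_\infty=\F_2((t^{-2}))$.

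By \eqref{chordal}, such a set contains $\gg2^n$ points at mutual distance $>2^{-2n}$. Lemma \ref{blocks} gives $N_\alpha(n)\gg2^n$, and submultiplicativity then gives $N_\alpha(n)=2^n$.
\end{proof}

The Hankel determinants of the Thue--Morse sequence are automatic modulo $2$ \cite{APWW}. This property does not extend to all automatic sequences.

\begin{corollary}
Write the series \eqref{example} as $\sum_{n\geq1}c_nt^{-n}$. Then $(c_n)$ is automatic, but the sequence $h_n=\det(c_{i+j})_{1\leq i,j\leq n}\in\F_2$ is not morphic.
\end{corollary}

\begin{proof}
The first assertion is Christol's theorem. The kernel of the matrix $(c_{i+j})_{1\leq i\leq n,\,0\leq j\leq n}$ consists of the polynomials $Q$ of degree at most $n$ with $|Q\alpha-P|<2^{-n}$ for some $P\in A$. As $\deg Q_n=n$, it contains $Q_n$. It is spanned by $Q_n$, because any such $Q$ satisfies $|QP_n-PQ_n|<1$. By Cramer's rule, $h_n=Q_n(0)$. Hence $h_{n+1}=a_{n+1}(0)h_n+h_{n-1}$, and no two consecutive $h_n$ vanish. A block of $(h_n)$ of length $2m+2$ therefore determines at least $m$ of the $2m$ corresponding partial quotients. By Proposition \ref{binary}, there are at least $2^m$ such blocks.
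\end{proof}

\section{Concluding remarks}

The quartic $\alpha$ of the main theorem generates the same field as $y$, although $\alpha$ is badly approximable and $y$ attains Liouville's bound. Lemma \ref{sequence} converts the rational approximations of $y$ into reflections of the expansion of $\alpha$. The entropy arises because these reflections have a determinant which is not a unit. If all the $\Delta_n$ were units, as in the classical folding lemma, $\Pi$ would fix the class of $A^2$ and would produce no new lattices.

Our argument locates blocks only along a sparse set of positions, and it gives no information on their frequencies. In particular, we do not know whether the partial quotients of \eqref{example} form a normal sequence. Propositions \ref{all} and \ref{binary} use the algebraicity of $\sum e_kt^{-2^k}$, which is special to $p=2$, and we have not proved analogous statements for odd $p$.

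\end{document}
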